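# Beyond Rapid Mixing: Perfect Sampling of Subcritical Random Clusters in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfect samplers with linear running time usually require conditions under which a Markov chain is already fast. For the random cluster model we show that no such condition is needed. For every $q\ge1$, on every bounded-degree graph, we generate an exact sample in expected linear time whenever cluster sizes have exponential tails. This covers every edge probability below the point at which the expected cluster size diverges. We assume nothing about mixing, boundary conditions, or the growth of the graph. The algorithm applies to the Potts model, to subgraphs of any transitive graph up to the free critical point, and to instances on which Glauber and Swendsen–Wang dynamics take exponential time.

## 1 Introduction

A Markov chain run for a fixed time gives only an approximate sample, and even a good local chain usually needs order $n\log n$ updates on $n$ sites. Coupling from the past [19] removes the error but still runs the chain. The randomness recycler of Fill and Huber [8] dispensed with the chain and gave exact samples in expected linear time, for restricted parameters. For the random cluster model on graphs of maximum degree $\Delta$, their restriction is that the edge probability be below roughly $1/\Delta$. They expressed the hope that linear-time methods would eventually match, or even surpass, the range of Markov chains.

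Much of the matching has now been done. Linear-time perfect samplers exist under strong spatial mixing on graphs of subexponential growth [1, 7], throughout tree uniqueness for antiferromagnetic two-spin systems [5], and under coupling independence [16]. These hypotheses control the system under every conditioning, and so they exclude metastability.

The random cluster model with $q>2$ shows what is lost. Its phase transition can be of first order. Below the transition, typical clusters are small, yet a region with $k$ vertices may have an ordered state of probability $e^{-\delta k}$ with $\delta$ tiny. Such a state traps a Markov chain, and opening enough edges in the region makes it dominant. An exact sampler must nevertheless produce it with the right probability. Exhaustive search costs $e^{Ck}$ with $C$ far larger than $\delta$, so its expected cost is unbounded.

Here we give an exact linear-time sampler for the entire subcritical phase. It draws one cluster at a time by rejection. The proposal finds large clusters by a search whose exponential cost has an arbitrarily small rate. The acceptance probability is realized through a recursion that dies out quickly.

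Section 2 presents the algorithm and proves the main theorem from two lemmas. Sections 3 and 4 prove those lemmas. Section 5 gives applications, and Section 6 lists what remains open.

## 2 Subcritical Random Clusters

Let $G=(V,E)$ be a simple graph with $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$. Fix $p\in(0,1)$ and $q\ge1$, and put $w=p/(1-p)$. For $H\subseteq E$, the random cluster measure is
$$\phi_H(A)=\frac{w^{|A|}q^{c(A)}}{Z_H},\qquad A\subseteq H,$$
where $c(A)$ is the number of components of $(V,A)$. Edges of $A$ are *open*, and its components are *clusters*. We write $C_v$ for the vertex set of the cluster of $v$, and $C_S=\bigcup_{v\in S}C_v$. Our hypothesis is
$$\phi_E(|C_v|\ge k)\le c_1e^{-c_2k}\quad\text{for all }v\text{ and }k.\tag{T}$$

**Theorem 1.** *Under (T), an exact sample from $\phi_E$ can be generated in expected time $O(n)$.*

More precisely, each cluster is generated in expected time $O(1)$. The algorithm is given $p,q,\Delta,c_1,c_2$, and all constants depend only on these. Real arithmetic (including exp and log) and uniform random draws have unit cost. Subgraphs are stored by marking deleted edges, and a subroutine removes its own marks when it returns.

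We use three standard facts [11, Chapter 3].

- **Monotonicity.** Conditioning more edges to be open increases the measure stochastically. Conditioning the edges of $D$ to be closed gives $\phi_{H\setminus D}$. In particular, (T) holds for every $\phi_H$.
- **Finite energy.** Given any states of other edges, an edge is open with probability between $\hat p=w/(w+q)$ and $p$.
- **Markov property.** Given the clusters meeting $S$, the remaining edges have law $\phi_{H\setminus D}$, where $D$ is the set of edges meeting $C_S$.

A *pattern* assigns states to some edges. Explore the cluster of $s$ in $H$ by breadth-first search, examining one edge per step. The pattern seen so far is a *record*. It is *complete* if the search has ended.

We identify a cluster $\gamma$, together with its open edges, with its complete record. Its length $\|\gamma\|$ is the size of the set $D(\gamma)$ of edges of $H$ meeting its vertex set $V(\gamma)$. Thus $\|\gamma\|\le\Delta|V(\gamma)|$.

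The algorithm uses two procedures.

**Lemma 1.** *There are constants $\eta>0$ and $M$, and a procedure* Propose$(H,s)$ *with expected time $O(1)$, as follows. It either fails or returns a cluster $\gamma$ of $s$ together with the probability $Q(\gamma)$ of returning it. Every possible cluster satisfies*
$$\phi_H(\gamma)\le Me^{-\eta\|\gamma\|}Q(\gamma).$$

**Lemma 2.** *There is a procedure* Weigh$(H,\gamma)$ *with expected time $O(1+\|\gamma\|)$ that returns a random number in $[0,e^{\eta\|\gamma\|/2}\phi_H(\gamma)]$ with mean $\phi_H(\gamma)$.*

```
Sampler for Subcritical Random Clusters

Set H ← E, A ← ∅
Repeat
  Choose an unvisited vertex s
  Repeat
    Call Propose(H,s) until it returns some γ and Q(γ)
    Set W ← Weigh(H,γ)
    Draw U uniformly from [0,1]
  Until U ≤ W / (M Q(γ))
  Add the open edges of γ to A, and mark V(γ) visited
  Set H ← H \ D(γ)
Until every vertex is visited
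```

**Proof of Theorem 1.** The two lemmas give $0\le W/(MQ(\gamma))\le1$. So each call to Propose leads to the acceptance of $\gamma$ with probability exactly $\phi_H(\gamma)/M$. The accepted cluster has the correct law, and the expected number of calls is $M$.

The expected length of a proposal is $O(1)$, since the procedure must write it down. Hence a call, together with its weighing, takes expected time $O(1)$. By the Markov property, the final $A$ has law $\phi_E$. There are at most $n$ clusters. $\square$

Let $\pi(H,e)=\phi_H(e\text{ open})$, and let $H-S$ be $H$ with all edges meeting $S$ removed. Both procedures rely on the following bound.

**Lemma 3.** *Let $\sigma$ be a pattern, possibly empty, on edges meeting $S$. For $e\in H-S$,*
$$0\le\phi_H(e\text{ open}\mid\sigma)-\pi(H-S,e)\le\phi_H(e\text{ meets }C_S\mid\sigma).$$

**Proof.** The lower bound is monotonicity. For the upper bound, reveal the set $D$ of edges meeting $C_S$, which includes those of $\sigma$. If $e\notin D$, then $e$ is open with probability $\pi(H\setminus D,e)\le\pi(H-S,e)$. $\square$

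### 2.1 Markov chain approaches and other earlier work

On random regular graphs, Potts Glauber dynamics mixes rapidly below the tree uniqueness threshold [4]. Just above it, both Glauber and Swendsen–Wang dynamics need exponential time [6], although the model is still subcritical. Approximate sampling on these graphs is possible at all temperatures in time $\tilde O(n^2)$ [9].

Exact samplers are known for polymer models with sufficiently small weights, in time $O(n\log n)$ [3]. They are also known for the subcritical Potts model on $\mathbb Z^2$, in linear time [2]. The hypotheses of the general sampler in [16] imply rapid mixing of Glauber dynamics, so they fail in the metastable range.

Section 4 borrows an idea from Davies and Tan [5] and from Liu, Wang, Yin and Zhou [16]: compute a local approximation and sample its error recursively. Our recursion differs in that it only ever deletes edges, and it must handle clusters of unbounded size.

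Lemma 4 below exploits supermodularity. Liu and Yin [17] have already used that property to approximate these partition functions in randomized subexponential time. We need a cruder estimate that never fails, and we prove it directly.

## 3 The Proposal

We first estimate partition functions. This step does not use (T). Let $Z(\sigma)$ be the total weight of the configurations that agree with a pattern $\sigma$.

**Lemma 4.** *For each fixed $\epsilon>0$, a deterministic algorithm takes a graph with $n$ vertices and degrees at most $\Delta$, and a pattern $\sigma$, and computes $\log Z(\sigma)$ to within $\epsilon n$ in time $O_\epsilon(n)$.*

The proof combines the nested Gumbel-max formula of Hazan and Jaakkola [12], the Lovász extension [18], and projected gradient ascent.

**Proof.** Let $e_1,\dots,e_m$ be the edges not fixed by $\sigma$. Let $g(x)$ be the logarithm of the weight of $x\in\{0,1\}^m$. Since $q\ge1$, the function $g$ is supermodular.

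*A control problem.* A standard logistic variable $U$ satisfies $\mathbb E\max(a,b+U)=\log(e^a+e^b)$. Let $\xi$ be the conditional expectation of $U$ given a finite partition, chosen so that $\mathbb E|\xi-U|\le\epsilon'$. Then $\mathbb E\xi^2<4$.

Let $\xi_1,\dots,\xi_m$ be independent copies of $\xi$. Call a random vector *adapted* if its $i$th coordinate is a function of $\xi_1,\dots,\xi_i$. Define
$$\mathcal V=\max_X\ \mathbb E\,[\,g(X)+\langle\xi,X\rangle\,],$$
where $X$ ranges over adapted vectors in $\{0,1\}^m$. Backward induction gives $|\mathcal V-\log Z(\sigma)|\le\epsilon'm$.

*A relaxation.* Given $y\in[0,1]^m$, start with the open edges of $\sigma$ and insert the $e_i$ in decreasing order of $y_i$, breaking ties by index. Let $h_i(y)$ be the change in $g$ when $e_i$ is inserted. It equals $\log w-\log q$ if $e_i$ merges two components, and $\log w$ otherwise. Then
$$g(x)\le g(0)+\langle h(y),x\rangle,\qquad\int_0^1g(\mathbf 1[y>t])\,dt=g(0)+\langle h(y),y\rangle.\tag{1}$$
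The inequality holds for all $x\in\{0,1\}^m$ by supermodularity. The identity follows by telescoping.

Define $\tilde h$ in the same way, but omit the term $-\log q$ when both merged components have at least $\ell$ vertices. There are at most $n/\ell$ such merges, so
$$\|\tilde h(y)-h(y)\|_1\le\zeta:=(n\log q)/\ell.$$
Moreover, $\tilde h_i(y)$ depends only on the edges within distance $\ell$ of $e_i$.

*Gradient ascent.* Set $y^0=0$. For $t<T$, put
$$d^t_i=\mathbb E[\tilde h_i(y^t)+\xi_i\mid\xi_1,\dots,\xi_i],$$
and let $y^{t+1}$ be the projection of $y^t+\lambda d^t$ onto $[0,1]^m$. Each $y^t$ is adapted. Put
$$a_t=g(0)+\mathbb E\langle\tilde h(y^t)+\xi,\,y^t\rangle.$$
The level sets of $y^t$ are adapted, so the identity in (1) gives $a_t\le\mathcal V+\zeta$.

Let $X$ attain $\mathcal V$. The inequality in (1), together with adaptedness, gives
$$\mathcal V\le a_t+\mathbb E\langle d^t,X-y^t\rangle+\zeta.$$
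We have $\mathbb E(d_i^t)^2\le c_4^2$, where $c_4=|\log w|+\log q+2$. Also
$$\|y^{t+1}-X\|^2\le\|y^t-X\|^2-2\lambda\langle d^t,X-y^t\rangle+\lambda^2\|d^t\|^2.$$
Take $\lambda=1/(c_4\sqrt T)$ and sum over $t$. The average of $\mathbb E\langle d^t,X-y^t\rangle$ is then at most $c_4m/\sqrt T$.

The average of the $a_t$ is therefore within $\epsilon'm+\zeta+c_4m/\sqrt T$ of $\log Z(\sigma)$. This is at most $\epsilon n$ for suitable constants $\epsilon',\ell,T$. Each $y_i^t$ depends on a bounded number of finite-valued variables. So all these functions and expectations can be tabulated in time $O_\epsilon(n)$. $\square$

Next we make the error proportional to the size of the pattern, however unlikely the pattern may be.

**Lemma 5.** *Assume (T) and fix $\epsilon>0$. For a pattern $\sigma$ on $k\ge1$ edges of $H$, a deterministic algorithm computes $\log\phi_H(\sigma)$ to within $\epsilon k$ in time $O_\epsilon(k)$.*

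**Proof.** Let $S$ be the set of endpoints of these edges. Let $\psi$ be $\phi_H$ conditioned on all $k$ edges being open.

Explore the clusters of the vertices of $S$ one after another. By (T) and the Markov property, $\mathbb E_{\phi_H}e^{c_2|C_S|/2}\le c_3^{2k}$ for a constant $c_3$. Since $\psi\le\hat p^{-k}\phi_H$ pointwise, Jensen's inequality gives $\mathbb E_\psi|C_S|=O(k)$.

For $d\ge1$, let $B_d$ be the subgraph of $H$ induced by the vertices within distance $d$ of $S$. Let $F_d$ be the set of edges of $H$ leaving it. Then
$$\frac{\phi_{B_d}(\sigma)}{\phi_H(\sigma)}=\frac{\phi_H(F_d\text{ closed}\mid\sigma)}{\phi_H(F_d\text{ closed})}.$$
Factor the numerator and denominator by closing the edges $f\in F_d$ one at a time. Every factor is at least $1-p$. By Lemma 3 and monotonicity, the two factors for $f$ differ by at most $\psi(f\text{ meets }C_S)$. The sets $F_d$ are disjoint, so
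$$\sum_{d\ge1}|\log\phi_{B_d}(\sigma)-\log\phi_H(\sigma)|\le\frac{\Delta\,\mathbb E_\psi|C_S|}{1-p}=O(k).$$

For a large constant $d_0$, the average of $\log\phi_{B_d}(\sigma)$ over $1\le d\le d_0$ is thus within $\epsilon k/2$ of $\log\phi_H(\sigma)$. Each of these graphs has $O_\epsilon(k)$ vertices. Two applications of Lemma 4 compute each term to within $\epsilon k/2$. $\square$

Sampling from these estimates might underweight a large cluster by an exponential factor. We compensate by oversampling searches that continue for a long time.

The tool is Huber's linear Bernoulli factory [13]. Given $N>1$ and flips of a coin with unknown bias $z\le1/(2N)$, it produces a coin of bias exactly $Nz$. It uses $O(N)$ expected flips and time.

**Proof of Lemma 1.** If $s$ is isolated, return its cluster with $Q=1$. Otherwise put $a=c_2/\Delta$ and $\kappa=\min(\hat p,1-p)$. The search lasts at least $k$ steps with probability at most $c_1e^{-ak}$. Any record of length $k$ has probability at least $\kappa^k$.

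Choose the following constants, in order:

- an integer $\Lambda\ge2$ with $\kappa^{-1/\Lambda}\le e^{a/4}$;
- $b=a/(16\Lambda)$;
- $\delta\le b/(16\Lambda)$ with $1/\delta$ an integer;
- a positive multiple $k_1$ of $1/\delta$ with $c_1e^{-ak_1/4}\le1/2$.

Set $k_0=0$ and $k_j=k_1\Lambda^{j-1}$. Stage $j$ starts from an incomplete record $\sigma$ of length $k_{j-1}$. Write $k=k_j$.

*Extending a record.* List all continuations of the current record by $\delta k$ further steps, stopping early if a record becomes complete. Estimate the probability of each to within a factor $e^{\delta^2k}$, using Lemma 5. Choose one with probability proportional to its estimate. Repeat until the record is complete or has length $k$.

There are at most $1/\delta$ rounds, so this takes time $O(k2^{\delta k})=O(e^{\delta k})$. It returns a record $\tau$ with a known probability $\nu(\tau)$, where
$$e^{-2\delta k}\le\frac{\nu(\tau)}{\phi_H(\tau\mid\sigma)}\le e^{2\delta k}.$$
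Call $\tau$ a *survivor* if it is incomplete. The probability $z$ of a survivor satisfies
$$z\le e^{2\delta k}\,c_1e^{-ak}\,\kappa^{-k/\Lambda}\le c_1e^{-ak/2}.$$
With $N_j=e^{bk}$, this gives $N_jz\le c_1e^{-ak/4}\le1/2$.

*One stage.* Do one of the following, each with probability $1/2$.

1. Extend $\sigma$ once. Return the result if it is complete, and otherwise fail.
2. Run the factory with multiplier $N_j$, where each flip extends $\sigma$ independently and tests for survival. If the factory outputs heads, pass the first survivor to stage $j+1$. Otherwise fail.

The factory cannot output heads without seeing a survivor, because it outputs tails when $z=0$. Given the outcomes of the flips, the first survivor has law $\nu/z$. So a complete $\tau$ is returned with probability $\nu(\tau)/2$, and a survivor $\tau$ is passed on with probability $N_j\nu(\tau)/2$. The product of these known numbers along the run is $Q(\gamma)$.

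*Running time.* Stage $j\ge2$ is reached with probability at most $c_1e^{-ak_{j-1}/4}$. Its expected cost when reached is
$$O(e^{(b+\delta)k_j})=O(e^{ak_{j-1}/8}).$$
The products are summable, and stage 1 costs $O(1)$.

*Domination.* Suppose $k_{j-1}<\|\gamma\|\le k_j$ with $j\ge2$. Since $\sum_{i\le j}k_i\le2k_j$,
$$Q(\gamma)\ge2^{-j}N_{j-1}e^{-4\delta k_j}\phi_H(\gamma)\ge2^{-j}e^{3bk_j/(4\Lambda)}\phi_H(\gamma).$$
For $j=1$ we have $Q(\gamma)\ge\frac12e^{-2\delta k_1}\phi_H(\gamma)$. The lemma follows with $\eta=b/(2\Lambda)$ and $M$ sufficiently large. $\square$

## 4 The Correction

List $D(\gamma)$ as $f_1,\dots,f_k$, and put $\pi_i=\pi(H\setminus\{f_1,\dots,f_{i-1}\},f_i)$. Let $\gamma$ have $t$ open edges. Comparing its weight with the weight of closing all of $D(\gamma)$ gives
$$\phi_H(\gamma)=w^tq^{1-|V(\gamma)|}\prod_{i=1}^k(1-\pi_i).\tag{2}$$
It therefore suffices to estimate edge probabilities without bias.

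Let $\varepsilon>0$ be a small constant, fixed below. Let $\hat\pi(H,e)$ be the probability that $e$ is open in the part of $H$ within a fixed distance $R$ of $e$. It is computed by enumeration. By Lemma 3 and (T), we can choose $R$ so that
$$\theta(H,e):=\frac{\pi(H,e)-\hat\pi(H,e)}{\varepsilon}\in[0,1/4].$$

**Lemma 6.** *For all sufficiently small $\varepsilon$, there is a procedure* Correct$(H,e)$ *with expected time $O(1)$ whose output lies in $[-1,1]$ and has mean $\theta(H,e)$.*

Given Correct, form a *cheap estimate* $\tilde\pi$ of $\pi$ as follows. With probability $\sqrt\varepsilon$, return $\hat\pi+\sqrt\varepsilon\cdot\text{Correct}(H,e)$. Otherwise return $\hat\pi$. This estimate has mean $\pi$ and lies within $\sqrt\varepsilon$ of $\hat\pi$.

**Proof of Lemma 2.** Substitute independent cheap estimates into (2), and call the result $\tilde\phi_H(\gamma)$. It is unbiased. For small $\varepsilon$, each ratio $(1-\tilde\pi_i)/(1-\pi_i)$ lies between $0$ and $1+2\sqrt\varepsilon/(1-p)\le e^{\eta/2}$. $\square$

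**Proof of Lemma 6.** The proof uses a radius $r$, chosen first, then $\varepsilon$, and finally
$$L=\max\{\Delta,\ \lceil(2/\eta)\log(32\Delta^rM/\varepsilon)\rceil\}.$$
Note that $\sqrt\varepsilon L\to0$ as $\varepsilon\to0$. Let $s_1,\dots,s_J$ be the vertices at distance exactly $r$ from $e$ in $G$. Then $J\le2\Delta^r$.

*An exact decomposition.* A *state* is either a subgraph $H'$ containing $e$ or a number in $\{0,1\}$. Its value $F$ is $\pi(H',e)$ or that number, respectively.

For a cluster $\gamma$ in $H'$, define the state $H'/\gamma$ as follows. If $e\notin D(\gamma)$, it is $H'\setminus D(\gamma)$. Otherwise it is the indicator that $e$ is open in $\gamma$. The Markov property gives
$$F(H')=\sum_\gamma\phi_{H'}(\gamma)F(H'/\gamma),$$
where the sum is over the clusters of any fixed vertex.

Let $o$ be the one-vertex cluster of $s_j$. Call any other cluster of $s_j$ *short* if its length is at most $L$, and *long* otherwise. For short $\gamma$, define $\hat\phi_{H'}(\gamma)$ by (2) with $\hat\pi_i$ in place of $\pi_i$. Take $\varepsilon$ so small that
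$$\big(1+2\sqrt\varepsilon/(1-p)\big)^L\le1+(1-p)^\Delta.\tag{3}$$
Then $\hat\phi\le2\phi$. Also, the values of $\hat\phi$ sum to at most $1$, because $\phi_{H'}(o)\ge(1-p)^\Delta$.

Define a random sequence of states $X_0=H,X_1,\dots,X_J$. Numerical states do not change. From $X_{j-1}=H'$, move to $H'/\gamma$, where $\gamma$ is a short cluster of $s_j$ drawn with probability $\hat\phi_{H'}(\gamma)$, or $\gamma=o$ with the remaining probability.

If $X_J$ is a graph, then every $s_j$ is isolated in it. So $F(X_J)$ can be found by enumeration within distance $r$ of $e$. The sequence has a bounded number of possible trajectories. Hence $\Phi=\mathbb E F(X_J)$ is computable in time $O(1)$.

Put $\Gamma=F(H'/\gamma)-F(H'/o)$, and for graph states let $P_j(H')=\mathbb P(X_{j-1}=H')$. Telescoping $\mathbb EF(X_j)$ over $j$ gives
$$\pi(H,e)=\Phi+\Sigma_1+\Sigma_2,\tag{4}$$
where
$$\Sigma_1=\sum_{j,H'}P_j(H')\sum_{\gamma\text{ short}}(\phi_{H'}-\hat\phi_{H'})(\gamma)\,\Gamma,\qquad\Sigma_2=\sum_{j,H'}P_j(H')\sum_{\gamma\text{ long}}\phi_{H'}(\gamma)\,\Gamma.$$

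*The total influence is small.* Let $\tau(u)=\phi_E(e\text{ meets }C_u)$. We claim that $|\Gamma|\le\sum_{u\in V(\gamma)}\tau(u)$. If $e\in D(\gamma)$, one term of the sum equals $1$. Otherwise the claim follows from Lemma 3 and monotonicity.

Using monotonicity again, with expectations under $\phi_E$,
$$\sum_{j,H'}P_j(H')\sum_\gamma\phi_{H'}(\gamma)\|\gamma\||\Gamma|\le\Delta\sum_j\mathbb E\Big[|C_{s_j}|\sum_{u\in C_{s_j}}\tau(u)\Big]=\Delta\sum_u\tau(u)\,\mathbb E\big[\,|C_u|\cdot|C_u\cap\{s_1,\dots,s_J\}|\,\big].$$
Let $C_e$ be the union of the clusters of the endpoints of $e$. Then $\sum_u\tau(u)=\mathbb E|C_e|=O(1)$. Split the last sum into two parts.

- If $u$ is within distance $r/2$ of $e$, the expectation is at most $\mathbb E[|C_u|^2;\,|C_u|\ge r/2]$.
- For the other $u$, the expectation is $O(1)$, and their $\tau(u)$ sum to at most $\mathbb E[|C_e|;\,|C_e|\ge r/2]$.

By (T), the whole expression is at most some $\rho(r)$ that tends to $0$, uniformly in $H$ and $e$. Put $K=16/(1-p)$, and fix $r$ so that $2K\rho(r)\le1/8$.

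For the next two steps, suppose that recursive calls return independent values in $[-1,1]$ with the correct means. Let $\hat\Gamma$ be $\Gamma$ computed with $\hat\pi$, and let $\tilde\Gamma$ be $\Gamma$ computed with cheap estimates. Then
$$|\hat\Gamma-\Gamma|\le\sqrt\varepsilon,\qquad|\tilde\Gamma|\le|\hat\Gamma|+2\sqrt\varepsilon\le2.$$

*Short clusters.* Write $\theta_i=(\pi_i-\hat\pi_i)/\varepsilon$. Telescoping the product in (2) gives
$$(\phi-\hat\phi)(\gamma)=-\varepsilon\,\hat\phi(\gamma)\sum_{i=1}^{\|\gamma\|}\frac{\theta_i}{1-\hat\pi_i}\prod_{l<i}\frac{1-\pi_l}{1-\hat\pi_l}.\tag{5}$$
Give each tuple $(j,H',\gamma,i)$, with $\gamma$ short and $i\le\|\gamma\|$, the computable weight
$$\omega=P_j(H')\,\hat\phi_{H'}(\gamma)\,(|\hat\Gamma|+2\sqrt\varepsilon).$$
The total weight is at most $2\rho(r)+O(\Delta^r\sqrt\varepsilon)$. For small $\varepsilon$ this is at most $1/(4K)$.

Select a tuple with probability $K\omega$. With the remaining probability, which is at least $3/4$, select none and set $Y_1=0$. If a tuple is selected, call Correct to estimate $\theta_i$, obtaining $Y$, and set
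$$Y_1=-\frac{\tilde\Gamma}{K(|\hat\Gamma|+2\sqrt\varepsilon)}\cdot\frac{Y}{1-\hat\pi_i}\prod_{l<i}\frac{1-\tilde\pi_l}{1-\hat\pi_l},$$
with all estimates independent. By (5), $\mathbb EY_1=\Sigma_1/\varepsilon$. By (3), $|Y_1|\le2/(K(1-p))=1/8$.

*Long clusters.* If $J=0$, set $Y_2=0$. Otherwise choose $j$ uniformly and simulate $X_{j-1}$. If it is a graph $H'$, call Propose$(H',s_j)$. If this returns a long cluster $\gamma$, set
$$Y_2=\frac{J\,\tilde\phi_{H'}(\gamma)\,\tilde\Gamma}{\varepsilon\,Q(\gamma)},$$
again with independent estimates. In all other cases set $Y_2=0$. Then $\mathbb EY_2=\Sigma_2/\varepsilon$. By Lemma 1 and the choice of $L$,
$$|Y_2|\le2JMe^{-\eta L/2}/\varepsilon\le1/8.$$

```
Correct(H,e)

Compute Φ and the weights ω
Draw Y1 from the short clusters
Draw Y2 from the long clusters
Return (Φ − π̂(H,e))/ε + Y1 + Y2
```

By (4), the output has mean $\theta(H,e)$. The bounds on $Y_1$ and $Y_2$ show that $|\Sigma_1|,|\Sigma_2|\le\varepsilon/8$. Hence $|\Phi-\hat\pi|\le\varepsilon/2$, and the output lies in $[-3/4,3/4]$.

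*Closing the recursion.* Which calls are made does not depend on the values they return. The expected number of direct calls is at most
$$\tfrac14\big(1+\sqrt\varepsilon(L+2)\big)+\sqrt\varepsilon\,\big(\mathbb E\|\gamma\|+2\big),$$
where $\mathbb E\|\gamma\|=O(1)$ is the expected length of a proposal. For small $\varepsilon$ this is at most $1/2$. So the recursion tree has expected size at most $2$. Each call does $O(1)$ expected work of its own, and the total expected time is $O(1)$.

It remains to justify the supposition about recursive calls. We use the truncation argument behind Huber's local correctness principle [14]. Replace every call at depth $d$ by the exact number $\theta$. By induction toward the root, this modified procedure has output in $[-1,1]$ with the correct mean. It agrees with the real procedure except with probability at most $2^{-d}$. Letting $d\to\infty$ completes the proof. $\square$

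## 5 Applications

**The subcritical phase of any family of graphs.** For a family $\mathcal G$ of finite graphs with uniformly bounded degrees, define
$$p_T(\mathcal G,q)=\sup\Big\{p:\ \sup_{G\in\mathcal G,\,v}\mathbb E|C_v|<\infty\Big\}.$$

**Theorem 2.** *For every $q\ge1$ and every fixed $p<p_T(\mathcal G,q)$, the random cluster model on graphs in $\mathcal G$ can be sampled exactly in expected time $O(n)$.*

**Proof.** We verify (T) by Hutchcroft's argument [15]. It uses the OSSS inequality for monotonic measures, due to Duminil-Copin, Raoufi and Tassion, in the form given in [15, Section 2.3]. For indicators $f$ and $g$, with $f$ increasing, it states that
$$\mathrm{Cov}(f,g)\le\sum_i\delta_i\,\mathrm{Cov}(f,x_i).$$
Here $\delta_i$ is the probability that a given decision tree for $g$ reads the coordinate $x_i$.

Choose $p'\in(p,p_T)$, and let $\chi$ bound the expected cluster sizes at $p'$. By monotonicity in $p$, it bounds them at all smaller parameters.

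Color each vertex green independently with probability $1-e^{-1/k}$. Let $f$ indicate that $|C_v|\ge k$, and let $g$ indicate that $C_v$ contains a green vertex. Compute $g$ by reading all the colors and exploring the clusters of green vertices.

Each edge is read with probability at most $2\chi/k$. The colors are independent of $f$, and $\mathrm{Cov}(f,g)\ge(1/2-\chi/k)\,\mathbb Ef$. Since $d\,\mathbb Ef/d\log w=\sum_e\mathrm{Cov}(f,x_e)$, we obtain
$$\frac{d\log\mathbb Ef}{d\log w}\ge\frac k{4\chi}-\frac12.$$
Integrating from $p$ to $p'$ gives (T). $\square$

**The Potts model.** For integer $q$ and $w=e^\beta-1$, giving each cluster an independent uniform color produces the ferromagnetic Potts model at inverse temperature $\beta$ [11]. This takes $O(n)$ further time. So both theorems hold for that model.

**Transitive graphs.** On any infinite, locally finite transitive graph, the free measure has exponential cluster tails for all $q\ge1$ and all $p$ below its critical point [15, Theorem 1.5]. By monotonicity, (T) then holds on every finite subgraph.

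Theorem 1 thus applies to all finite subgraphs of $\mathbb Z^d$ for every $d$, $q$ and $p<p_c$. It applies equally to Cayley graphs of exponential growth. For $q=2$ on the square grid, the range $p<1/3$ of [8] becomes $p<2-\sqrt2$.

**Beyond rapid mixing.** Let $q\ge3$ be an integer and let $\Delta\ge3$. The order–disorder threshold is
$$\beta_o=\log\frac{q-2}{(q-1)^{1-2/\Delta}-1}.$$
It lies strictly above the uniqueness threshold $\beta_u$ and satisfies $e^{\beta_o}-1<q/(\Delta-2)$ [6, 10]. On random $\Delta$-regular graphs, Glauber and Swendsen–Wang dynamics take exponential time for $\beta_u<\beta<\beta_o$ [6]. We check that (T) nevertheless holds with high probability for every $\beta<\beta_o$.

Since $\pi_i\ge\hat p$, equation (2) bounds $\phi_E(\gamma)$ by $q^{\mathrm{cyc}(\gamma)}$ times the probability of $\gamma$ in independent percolation with parameter $\hat p$. Here $\mathrm{cyc}$ is the cycle rank. That percolation has exponential tails, because $(\Delta-1)\hat p<1$.

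For each $\alpha>0$ there is $\delta>0$ such that, with high probability, every set of $k\le\delta n$ vertices spans at most $(1+\alpha)k$ edges. This is a standard first-moment bound. Taking $\alpha$ small gives exponential tails for clusters of size up to $\delta n$.

For larger clusters we use the first-moment analysis of [10]. For $\beta<\beta_o$, it shows that colorings with some color frequency at least $\delta/2$ away from $1/q$ have expected total weight at most
$$e^{-\Omega(n)}q^n(1+w/q)^{|E|}.$$
Every graph has $Z_E\ge q^n(1+w/q)^{|E|}$, by finite energy. So with high probability these colorings have probability $e^{-\Omega(n)}$.

A cluster of size at least $\delta n$ produces such a coloring with conditional probability at least $1/q$. Indeed, giving it color 1 or another color changes the frequency of color 1 by at least $\delta$. This proves (T).

## 6 Conclusion

For the random cluster model with $q\ge1$ on bounded-degree graphs, subcriticality alone suffices for exact sampling in expected linear time. The range extends into the metastable regime, where the standard Markov chains take exponential time. For this model, that realizes the stronger form of the hope expressed in [8].

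The result has three limitations.

- Unlike the randomness recycler, the algorithm is not interruptible, since large clusters take longer to produce.
- The constants are far too large for practical use.
- We have not determined $p_T$ for the family of all graphs of maximum degree $\Delta$. Approximating the Potts partition function on that family is #BIS-hard above $\beta_o$ [10]. If $p_T$ corresponds to $\beta_o$, then Theorem 2 reaches the hardness threshold.
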